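\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.4cm]{geometry}

\title{Exact transport asymptotics for the\\ random Kronig-Penney model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
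\newcommand{\epf}{\hfill$\Box$\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
For the Kronig-Penney model with bounded i.i.d.\ couplings of non-zero mean, the disorder-averaged $q$th position moment of a wave packet, divided by $t^{(2q-1)/3}$, converges for every $q>\frac12$. No time average is taken, and the limit is identified. In particular, the second moment obeys a diffusion law.
\end{abstract}

\section{Main results}

Consider on $L^2(\RM)$ the operator
$$
H\;=\;-\,\frac{d^2}{dx^2}\,+\,\sum_{n\in\ZM}v_n\delta_n\;,
$$
where the $v_n$ are bounded, real and i.i.d., with mean $\bar v\neq0$ and variance ${\rm Var}(v)>0$. They may take both signs, and their law may be singular. To each critical energy $E_l=(\pi l)^2$, $l\geq1$, belong two constants
$$
D_{-,l}\;=\;\frac{{\rm Var}(v)}{16\,|\bar v|\,E_l}\;,\qquad
D_{+,l}\;=\;\Big(\frac{|\bar v|}{2E_l}\Big)^{\frac12}\;.
$$
At the energy $E_l-{\rm sgn}(\bar v)\eps$, to leading order in $\eps>0$, the Lyapunov exponent is $D_{-,l}\,\eps$ and the integrated density of states differs from $l$ by $\pi^{-1}D_{+,l}\,\eps^{1/2}$ \cite{DKS,DS}. The index $l$ is dropped when it is fixed.

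\vspace{.2cm}

Drabkin, Kirsch and Schulz-Baldes \cite{DKS} studied a particle starting in a Dirac state $\delta_a$, $a\notin\ZM$. They bounded its time- and disorder-averaged $q$th moment from below by $C_\alpha T^{(2q-5)/3-\alpha}$, for $q>\frac52$ and any $\alpha>0$. As $\delta_a$ has infinite norm, two-sided results require an energy cutoff. Hence fix $a\in(0,1)$ and an arbitrary $\chi\in C_c^\infty(\RM)$, and set
$$
m_q(t)\;=\;\EE\int dx\;|x|^q\,\big|\big(e^{-\imath tH}\chi(H)\delta_a\big)(x)\big|^2\;.
$$

\begin{theo}
\label{theo-main}
Let $q>\frac12$ and $\theta=\frac{2q-1}{3}$. Then
\begin{equation}
\label{eq-main}
\lim_{t\to\infty}\;\frac{m_q(t)}{t^{\theta}}\;=\;K_q\,\sum_{l\geq1}\,|\chi(E_l)|^2\,\sin^2(\pi la)\;D_{+,l}^{1-\theta}\;D_{-,l}^{\theta-q}\;,
\end{equation}
where $K_q\in(0,\infty)$ depends only on $q$ and is given in \eqref{eq-K}. In particular,
$$
\lim_{t\to\infty}\;\frac{m_2(t)}{t}\;=\;\frac{16\,K_2\,|\bar v|}{{\rm Var}(v)}\;\sum_{l\geq1}\,E_l\,|\chi(E_l)|^2\,\sin^2(\pi la)\;.
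$$
For $0<q\leq\frac12$ one has $m_q(t)=\Oo(t^\alpha)$ for every $\alpha>0$.
\end{theo}

The limit is positive as soon as one summand is, for instance if $\chi(\pi^2)\neq0$. The exponent can be understood as follows. States at distance $\eps$ from $E_l$ have total weight $\eps^{1/2}$, velocity $\eps^{1/2}$ and localization length $\eps^{-1}$. They stop at time $\eps^{-3/2}$. The moment at time $t$ is dominated by the states which are just stopping, so that $\eps\sim t^{-2/3}$ and $m_q\sim\eps^{1/2-q}$. These states are neither ballistic nor localized, and $K_q$ depends on the whole crossover between the two regimes.

\vspace{.2cm}

The closest earlier result is due to Nakano and Xia \cite{NX}. Their random mosaic operator on $\ell^2(\ZM)$ also has Jordan blocks as critical transfer matrices. For strictly positive potentials they determine the almost sure growth exponents of the time-averaged moments of all finitely supported states. For a point source coupled to the critical solution they find the power $\frac{2q-1}{3}$, and they prove a lower bound $cT^{(2q-1)/3}$ in expectation. As they point out, their theorem provides neither leading constants nor a diffusion law pointwise in time. Theorem~\ref{theo-main} provides both for the Kronig-Penney model, and needs no positivity of the $v_n$. It concerns disorder averages and makes no almost sure assertion. For random divergence-type Jacobi matrices, non-matching upper and lower exponents are obtained in \cite{LWZ}. For random polymer models, where the critical matrices are rotations, the time-averaged exponent is $q-\frac12$ \cite{JSS,JS}.

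\vspace{.2cm}

The crossover is described by a diffusion on $[1,\infty)$ with a parameter $\beta>0$,
\begin{equation}
\label{eq-Y}
dY_x\;=\;\big(4Y_x-2\beta(Y_x^2-1)\big)\,dx\,+\,2\,(Y_x^2-1)^{\frac12}\,dW_x\;,
\end{equation}
which is unique in law by the Yamada-Watanabe criterion. Let $Y_0$, $Y'$ and the Brownian motion $W$ be independent, with $Y_0$ and $Y'$ having the density $\beta e^{-\beta(y-1)}$ on $[1,\infty)$. Put
$$
P_\beta(x)\;=\;\EE\left(\frac{2\,Y'}{Y'+Y_x}\;e^{-2\beta\int_0^xds\,Y_s}\right)\;,
\qquad
\mu_q(\beta)\;=\;q\int_0^\infty dx\;x^{q-1}P_\beta(x)\;.
$$
Then
\begin{equation}
\label{eq-K}
K_q\;=\;\frac{2\cdot4^\theta}{3\pi\,\Gamma(1+\theta)}\int_0^\infty d\beta\;\beta^{\theta-1}\mu_q(\beta)\;.
\end{equation}
The function $P_\beta$ enters through the Green function $G^z=(H-z)^{-1}\delta_a$ and its averaged tail
$$
Q^z(x)\;=\;\im(z)\;\EE\int_{|y|>x}dy\;|G^z(y)|^2\;,\qquad x\geq0\;.
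$$

\begin{theo}
\label{theo-Green}
Fix $l$ and let $z=E_l-{\rm sgn}(\bar v)\eps+\imath\eta$ with $\eta=2\beta D_-D_+^{-1}\eps^{3/2}$. For every $\beta_0$ there are $C,\eps_0>0$ such that, for $0<\eps\leq\eps_0$, $0<\beta\leq\beta_0$ and $x\geq0$,
\begin{equation}
\label{eq-Gbound}
\eps^{\frac12}\,Q^z\Big(\frac{x}{D_-\eps}\Big)\;\leq\;C\,\beta^{-2}\,e^{-x/8}\;.
\end{equation}
For fixed $\beta>0$ and $x>0$,
\begin{equation}
\label{eq-Glimit}
\lim_{\eps\downarrow0}\;\eps^{\frac12}\,Q^z\Big(\frac{x}{D_-\eps}\Big)\;=\;D_+\,\sin^2(\pi la)\,P_\beta(x)\;.
\end{equation}
\end{theo}

The averaged moment without cutoff estimated in \cite{DKS} is $\frac q\pi\int dE\int_0^\infty dx\,x^{q-1}Q^{E+\imath/T}(x)$. By \eqref{eq-Glimit} with $l=1$ and Fatou's lemma, it is at least $cT^{(2q-1)/3}$ for large $T$. This improves the bound of \cite{DKS} by a factor $T^{4/3+\alpha}$.

\vspace{.2cm}

Several tools below have a history. The rescaling at a Jordan block goes back to \cite{DG,SS} and is used in \cite{DKS}. Stochastic differential equations as limits of transfer matrices appear in \cite{KVV}. The diffusion of a reflection coefficient in an absorbing medium, and its stationary law, are classical in the theory of weak disorder \cite{Ber,KP}. The time average is removed by means of Lemma~\ref{lem-good}, which leads to a velocity bound of order $\eps^{1/2}$ and thus to equicontinuity of the rescaled moments in time.

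\section{Analytical preliminaries}

Throughout, $z=E+\imath\eta$ with $E$ in a fixed compact set and $0<\eta\leq1$, and $\eps>0$ is sufficiently small. The positive constants $c,C$ are non-random. They may depend on this set, on $a$, on the law of the $v_n$ and on fixed parameters such as $q$. We write $\jx=(1+x^2)^{1/2}$.

\subsection{Solutions, currents and Green functions}

The domain of $H$ consists of the continuous $\psi\in H^2(\RM\setminus\ZM)$ with $\psi'(n+)-\psi'(n-)=v_n\psi(n)$. If $u$ solves $Hu=zu$ with these jump conditions, then $U(x)=\binom{u'(x+)}{u(x)}$ satisfies $U(n)=V(v_n)\Tt_0^z\,U(n-1)$, where
$$
V(v)=\begin{pmatrix}1&v\\0&1\end{pmatrix},\qquad
\Tt_0^z=\begin{pmatrix}\cos\sqrt z&-z\,g(z)\\ g(z)&\cos\sqrt z\end{pmatrix},\qquad
g(z)=\frac{\sin\sqrt z}{\sqrt z}\;.
$$
The zeros of $g$ are the $E_l$, and they are simple. The transfer matrix from $0$ to $n$ is denoted by $\Tt^z(n,0)$. We use the elementary local bounds
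\begin{equation}
\label{eq-local}
\|U(n)\|\asymp\|U(n+1)\|\asymp\|u\|_{L^2(I)}\;,\qquad
\sup_I\big(|\psi|+|\psi'|\big)\leq C\big(\|\psi\|_{L^2(I)}+\|\psi''\|_{L^2(I)}\big)\;,
\end{equation}
for $I=(n,n+1)$ and $\psi\in H^2(I)$, and their analogues for $I=(a,1)$.

\vspace{.2cm}

The current $J_\psi=\im(\overline\psi\psi')$ is continuous across the integers, and $J_u'=-\eta|u|^2$ for a solution. Let $u_\pm$ be the Weyl solutions, square integrable at $\pm\infty$, and write $J=J_{u_+}$. Then
$$
J(x)\;=\;\eta\int_x^\infty|u_+|^2\;,\qquad J_{u_-}\,<\,0\;,\qquad
c\,\eta\,\|U_+(0)\|^2\;\leq\;J(0)\;\leq\;C\,J(1)\;.
$$
For $x\geq a$ one has $|G^z(x)|=|u_+(x)u_-(a)/\det(U_+,U_-)|$. Moreover $\eta\|G^z\|^2=\im G^z(a)$. Therefore
\begin{equation}
\label{eq-tail}
\eta\int_x^\infty|G^z|^2\;=\;\frac{|u_-(a)|^2\,J(x)}{|\det(U_+,U_-)|^2}\;\leq\;C\;\im G^z(a)\;\frac{J(x)}{J(0)}\;,\qquad x\geq a\;.
\end{equation}
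The reflection $x\mapsto1-x$ preserves the law of $H$ and exchanges $a$ with $1-a$. It will therefore always suffice to treat the right tail.

By \eqref{eq-local}, $|G^z(a)|^2\leq C\eta^{-1}\im G^z(a)$ and $J(n+1)\leq C\eta^{-1}(J(n)-J(n+1))$. This gives the deterministic bounds
\begin{equation}
\label{eq-crude}
\im G^z(a)\leq C\eta^{-1}\;,\qquad J(x)\leq Ce^{-c\eta x}J(0)\;,\qquad
\int\jx^q|G^z|^2\leq C\eta^{-q-2}\;.
\end{equation}
For random functions set $\|\psi\|_q^2=\EE\int\jx^q|\psi|^2$, and define
\begin{equation}
\label{eq-R}
\Rr_q(z)\;=\;\frac\eta\pi\,\|G^z\|_q^2\;=\;\frac1\pi\,Q^z(0)+\frac1\pi\int_0^\infty dx\;(\jx^q)'\,Q^z(x)\;.
\end{equation}

\subsection{Bounds from transfer matrices at real energy}

The first lemma is a criterion of the type introduced in \cite{DT}; see also \cite[Section~6]{NX}.

\begin{lemma}
\label{lem-real}
For $n\geq1$ one has $Q^{E+\imath\eta}(n)\leq C\eta^{-4}\,\EE\,\|\Tt^E(n,0)\|^{-1}$.
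\end{lemma}

\pf Let $u$ be a solution at $z$ for which $U(0)$ is a coordinate vector. Then $J_u(n)=-\eta\int_0^n|u|^2\leq-c\eta\|U(n)\|^2$, whereas $J(n)>0$. On unit vectors of $\CM^2$ the current is Lipschitz and invariant under phases, and $\min_\varphi\|e-e^{\imath\varphi}e'\|\leq\sqrt2\,|\det(e,e')|$. As the Wronskian is constant,
$$
c\,\eta\,\|U(n)\|\,\|U_+(n)\|\;\leq\;|\det(U(n),U_+(n))|\;\leq\;\|U_+(0)\|\;.
$$
Hence $J(n)/J(0)\leq C\eta^{-3}\|\Tt^z(n,0)\|^{-2}$. Because $J_u(n)\neq0$ whenever $z\notin\RM$, the entries of $\Tt^z(n,0)$ have only real zeros. They are entire of order at most $\frac12$. By Hadamard's factorization their moduli at $E+\imath\eta$ are thus at least their moduli at $E$. Now use \eqref{eq-tail}, \eqref{eq-crude} and $\|\Tt^E(n,0)\|\geq1$.
\epf

The next lemma is a quantitative form of Furstenberg's argument \cite{Fur}, in the spirit of \cite{SVW}.

\begin{lemma}
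\label{lem-gap}
One has $\EE\,\|\Tt^E(n,0)\|^{-1}\leq C\exp(-c\,g(E)^2n)$.
\end{lemma}

\pf Assume $g=g(E)\neq0$. The group ${\rm Sl}(2,\RM)$ acts unitarily on $L^2$ of the projective line, with normalized angle measure, by $(\Pi(M)f)(e)=\|M^{-1}e\|^{-1}f(M^{-1}e)$, $\|e\|=1$. Clearly $\langle1,\Pi(M)1\rangle\geq\|M\|^{-1}$. With $A=\EE\,\Pi(V(v_0))$ one has $\EE\,\Pi(\Tt^E(n,0))=(A\,\Pi(\Tt^E_0))^n$. It is thus enough to show $\|A\,\Pi(\Tt_0^E)A\|^2\leq(1+cg^2)^{-1}$. Set
$$
\Ee(f)\;=\;\|f\|^2-\|Af\|^2\;=\;\tfrac12\,\EE\,\|\Pi(V(v_0-v_1))f-f\|^2\;.
$$
As $A$ is a contraction commuting with all $\Pi(V(d))$, one has $\Ee(Af)\leq\Ee(f)$. Choose $d_0>0$ with $\PM(|v_0-v_1|\geq d_0)>0$. For each $f$ there is $d$ with $|d|\geq d_0$ and $\|\Pi(V(d))f-f\|^2\leq C\Ee(f)$.

In the coordinate $m=u'/u$, the matrix $V(d)$ is the translation by $d$. Let $I$ be an interval of length $2/|g|$ and $k=\lceil2/(|g|d_0)\rceil$. The four intervals $I+jkd$, $0\leq j\leq3$, do not overlap, so one of them carries at most a quarter of $\|f\|^2$. Hence
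$$
\|\one_If\|^2\;\leq\;\big(\tfrac12\|f\|+Ck\,\Ee(f)^{\frac12}\big)^2\;\leq\;\tfrac13\|f\|^2+Cg^{-2}\Ee(f)\;.
$$
The image $m'$ of $m$ under $\Tt_0^E$ satisfies $(gm'-\cos\sqrt E)(gm+\cos\sqrt E)=-1$. So $\Tt_0^E$ maps the complement of one interval of length $2/|g|$ into another such interval. With $f'=\Pi(\Tt_0^E)f$ it follows that $\Ee(f)+\Ee(f')\geq cg^2\|f\|^2$. Taking $f=Af_0$ with $\|f_0\|=1$ gives
$$
1-\|Af'\|^2\;=\;\Ee(f_0)+\Ee(f')\;\geq\;cg^2\|f\|^2\;\geq\;cg^2\|Af'\|^2\;,
$$
as required.
\epf

\subsection{The current near a critical energy}

Call a block $\Lambda=[m,m+L]$, with integers $m$ and $L$, {\it good} if $|\sum_{x<n\leq y}v_n|\geq|\bar v|L/8$ for all $x$ in its first third and all $y$ in its last third. This depends only on $v_{m+1},\ldots,v_{m+L}$. By Hoeffding's inequality it fails with probability at most $Ce^{-cL}$.

\begin{lemma}
\label{lem-good}
Let $\Lambda$ be good, and let $\psi\in H^2(\Lambda\setminus\ZM)$ be continuous and satisfy the jump conditions inside $\Lambda$. Set $\Nn^2=\int_\Lambda\big(|\psi|^2+L^4|(H-E_l)\psi|^2\big)$. Then, for $x\in\Lambda\setminus\ZM$,
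$$
|\psi(x)|^2+|\psi'(x)|^2+L^2|\psi(m)|^2+L\,|J_\psi(x)|\;\leq\;C\,L^{-1}\Nn^2\;.
$$
\end{lemma}

\pf Let $k=\pi l$ and $f=(H-E_l)\psi$. Define functions $A,B$ by
$$
\psi=A\sin(kx)+B\cos(kx)\;,\qquad\psi'=kA\cos(kx)-kB\sin(kx)\;.
$$
Then $J_\psi=k\im(\overline BA)$. Off the integers, $kA'=-f\cos(kx)$ and $kB'=f\sin(kx)$. The function $B$ is continuous, and $A$ jumps by $v_nB(n)/k$ at $n$. Since $\int_\Lambda|f|\leq L^{-3/2}\Nn$, the oscillation of $B$ on $\Lambda$ is $\Oo(L^{-3/2}\Nn)$. By \eqref{eq-local}, $\|A\|_{L^2(\Lambda)}\leq C\Nn$. So there are non-integer points $x$ in the first third and $y$ in the last third at which $|A|\leq CL^{-1/2}\Nn$. Now
$$
k\big(A(y)-A(x)\big)\;=\;B(m)\sum_{x<n\leq y}v_n\;+\;\Oo(L^{-\frac12}\Nn)\;.
$$
As $\Lambda$ is good, $\sup_\Lambda|B|\leq CL^{-3/2}\Nn$. The total variation of $A$ is then $\Oo(L^{-1/2}\Nn)$, so that $\sup_\Lambda|A|\leq CL^{-1/2}\Nn$. These two bounds imply the claim.
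\epf

\begin{coro}
\label{coro-CT}
For $|z-E_l|\leq2\eps$ and $x\geq0$,
\begin{equation}
\label{eq-CT}
Q^z(x)\;\leq\;C\,\eps^{\frac12}\eta^{-1}\exp\big(-c\,\eta\,\eps^{-\frac12}x\big)\;.
\end{equation}
Furthermore, for $\eta\leq\eps$,
\begin{equation}
\label{eq-mass}
\int_{|E-E_l|\leq\eps}dE\;Q^{E+\imath\eta}(0)\;\leq\;C\,\eps^{\frac12}\;.
\end{equation}
\end{coro}

\pf Divide $[1,\infty)$ into blocks of length $L=\lceil\eps^{-1/2}\rceil$. For solutions at $z$ one has $\Nn^2\leq C\int_\Lambda|u|^2$. If the first block is good, Lemma~\ref{lem-good} gives $|G^z(a)|^2\leq C(L\eta)^{-1}\im G^z(a)$, hence $\im G^z(a)\leq C(L\eta)^{-1}$. Otherwise use \eqref{eq-crude}. Thus $\im G^z(a)$ is bounded by a function of the first block with expectation at most $C(L\eta)^{-1}$.

On each later good block, $J(m+L)\leq C(\eta L^2)^{-1}(J(m)-J(m+L))$, so $J$ decreases at least by the factor $(1+c\eta L^2)^{-1}$. On bad blocks it does not increase. As the blocks are independent and $\eta L^2\leq C$, \eqref{eq-CT} follows from \eqref{eq-tail}.

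For \eqref{eq-mass}, write $\im G^z(a)=\int\mu(d\lambda)\,\eta|\lambda-z|^{-2}$ with the spectral measure $\mu$ of $\delta_a$. The integral of the kernel over $|E-E_l|\leq\eps$ is at most $C\eps^2|\lambda-E_l-\imath\eps|^{-2}$. So the left side of \eqref{eq-mass} is at most $C\eps\,Q^{E_l+\imath\eps}(0)$, and \eqref{eq-CT} applies.
\epf

\section{The Green function near the critical energies}

This section proves Theorem~\ref{theo-Green}, and then a bound on the opposite side of $E_l$.

\subsection{Block expansion in the elliptic regime}

Let $z$ be as in Theorem~\ref{theo-Green}, with $\beta\leq\beta_0$. Set
$$
p=D_+\eps^{\frac12}\;,\qquad b=\frac{p}{|\bar v|}\;,\qquad\gamma=D_-\eps\;,\qquad w_n=\frac{v_n}{\bar v}-1\;.
$$
Then $p^2\,\EE(w_n^2)=8\gamma$ and $p\eta/\eps=2\beta\gamma$. For $\bar v>0$, associate to a solution $u$ the vectors
$$
\Phi(n)\;=\;(-1)^{ln}\binom{b^{1/2}\,u'(n+)}{b^{-1/2}\,u(n)}\;.
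$$
For $\bar v<0$, in addition take the complex conjugate and change the sign of the second component. In both cases the current and the modulus of the Wronskian are computed from $\Phi$ exactly as from $U$. Since $(-1)^lg(z)=(z-E_l)/(2E_l)+\Oo(\eps^2)$, one finds $\Phi(n-1)=S_n\Phi(n)$ with
\begin{equation}
\label{eq-S}
S_n\;=\;\left[\begin{pmatrix}1&0\\p-2\imath\beta\gamma&1\end{pmatrix}+\Oo(p^3)\right]\begin{pmatrix}1&-p(1+w_n)\\0&1\end{pmatrix}\;,
\end{equation}
where the error is non-random. We group these matrices over one full rotation:
$$
L=\lceil2\pi/p\rceil\;,\qquad h=\gamma L\asymp p\;,\qquad\nu=\frac{Lp-2\pi}{h}=\Oo(1)\;,\qquad\Bb=S_1\cdots S_L\;.
$$
Note that $\|\Bb^{\pm1}\|\leq C$. Let $\Jj=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Twice the current of $\Phi$ equals $\Phi^*(-\imath\Jj)\Phi$.

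\begin{lemma}
\label{lem-block}
Up to a non-random error $\Oo(h^2)$,
$$
\Bb\;=\;\one+h(\nu-\imath\beta)\Jj+\Xi+\Xi'\;,\qquad\Xi=\sqrt2\,\xi_0\Jj+\xi_1\sigma_1+\xi_3\sigma_3\;.
$$
Here $\Xi'$ and the real variables $\xi_i$ are centered, and $\EE(\xi_i\xi_j)=h\delta_{ij}+\Oo(h^2)$. In every $L^k(\PM)$, $k<\infty$, one has $\xi_i=\Oo(h^{1/2})$ and $\Xi'=\Oo(h)$.
\end{lemma}

\pf The mean of $S_n$ is $\bar S=e^{p\Jj}+Z+\Oo(p^3)$ with $Z=\frac12p^2\sigma_3-\imath\beta\gamma(\Jj+\sigma_1)$. The matrices $\sigma_1,\sigma_3$ anticommute with $\Jj$, and the sums $\sum_{j=1}^Le^{2\imath jp}$ and $\sum_{j=1}^Le^{4\imath jp}$ are $\Oo(1)$. Therefore
$$
\bar S^L\;=\;e^{Lp\Jj}+\sum_{j=1}^Le^{jp\Jj}Ze^{-jp\Jj}+\Oo(p^2)\;=\;\one+h(\nu-\imath\beta)\Jj+\Oo(h^2)\;.
$$
Next, $S_j-\bar S=w_jN$ with the non-random matrix $N=\frac p2(\Jj-\sigma_1)+\Oo(p^2)$. For $n\leq L$,
\begin{equation}
\label{eq-mart}
S_1\cdots S_n-\bar S^n\;=\;\sum_{j=1}^nw_j\,S_1\cdots S_{j-1}\,N\,\bar S^{n-j}\;.
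\end{equation}
The summands are martingale differences of size $\Oo(p)$. By Burkholder's inequality the sum is $\Oo(p^{1/2})$ in $L^k$. Thus $S_1\cdots S_{j-1}=e^{jp\Jj}+\Oo(p^{1/2})$ in $L^k$, while $\bar S^{L-j}=e^{-jp\Jj}+\Oo(p)$. Inserting this in \eqref{eq-mart} gives $\Bb-\bar S^L=\Xi+\Xi'$, where
$$
\Xi\;=\;\frac p2\,\sum_{j=1}^Lw_j\big(\Jj-\cos(2jp)\,\sigma_1+\sin(2jp)\,\sigma_3\big)
$$
and $\Xi'$ is a sum of $L$ martingale differences of $L^k$-norm $\Oo(p^{3/2})$. Burkholder's inequality gives the $L^k$-bounds. The covariances follow from the two exponential sums.
\epf

\subsection{Decay of the Weyl solution}

Let $e\in\CM^2$ be a unit vector and $\kappa=e^*(-\imath\Jj)e$. Then $(e^*\sigma_1e)^2+(e^*\sigma_3e)^2=1-\kappa^2$. By Lemma~\ref{lem-block}, up to errors $\Oo(h^{3/2})$, the variable $\|\Bb e\|^2-1$ has mean $h(4+2\beta\kappa)$ and second moment $4h(1-\kappa^2)$. Its third absolute moment is $\Oo(h^{3/2})$. Since $\|\Bb e\|\asymp1$, Taylor's formula gives for each real $s$
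\begin{equation}
\label{eq-Taylor}
\EE\,\|\Bb e\|^{2s}\;=\;1+h\big(s(4+2\beta\kappa)+2s(s-1)(1-\kappa^2)\big)+\Oo(h^{\frac32})\;.
\end{equation}
For $s=-\frac12$ and $\kappa\geq0$ the coefficient of $h$ is at most $-\frac12$.

Now let $\Phi_j=\Phi(jL)$ for the solution $u_+$. Then $\Phi_{j-1}=\Bb_j\Phi_j$ with independent copies $\Bb_j$ of $\Bb$. The direction of $\Phi_j$ depends only on the $v_n$ with $n>jL$, and its current is positive. Integrating successively over $\Bb_1,\Bb_2,\ldots$ and using \eqref{eq-Taylor} yields
\begin{equation}
\label{eq-ratio}
\EE\,\frac{\|\Phi_j\|}{\|\Phi_0\|}\;\leq\;e^{-hj/4}\;,\qquad
\EE\,\frac{\|\Phi_0\|^{2k}}{\|\Phi_j\|^{2k}}\;\leq\;e^{C_khj}\;.
\end{equation}

\begin{lemma}
\label{lem-Y}
The variable $Y=\|\Phi_0\|^2/(2J(0))$ satisfies $\EE(Y^k)\leq C_k\beta^{-k}$ for all $k\geq1$.
\end{lemma}

\pf Note that $b\asymp L^{-1}$ and $\eta L^2\asymp\beta h$. If $[jL,(j+1)L]$ is good, Lemma~\ref{lem-good} therefore gives $J(jL)-J((j+1)L)\geq c\beta h\|\Phi_j\|^2$. Let $n=\lceil1/h\rceil$. If the first $n$ blocks are good, summation and Jensen's inequality show
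$$
Y^k\;\leq\;C\beta^{-k}\Big(\frac1n\sum_{j<n}\frac{\|\Phi_j\|^2}{\|\Phi_0\|^2}\Big)^{-k}
\;\leq\;C\beta^{-k}\;\frac1n\sum_{j<n}\frac{\|\Phi_0\|^{2k}}{\|\Phi_j\|^{2k}}\;,
$$
and \eqref{eq-ratio} applies. The complementary event has probability at most $Ce^{-c/p}$. On it use the deterministic bound $Y\leq C(b\eta)^{-1}\leq C\beta^{-1}p^{-4}$.
\epf

The vectors $e_\pm=2^{-1/2}\binom{1}{\mp\imath}$ satisfy $-\imath\Jj e_\pm=\pm e_\pm$. Normalize $u_\pm$ so that the corresponding vectors $\Phi(0)$ are $e_\pm+r_\pm e_\mp$. The signs of the currents imply $|r_\pm|<1$, and $Y=(1+|r_+|^2)/(1-|r_+|^2)$. Furthermore $u_-(a)=u_-'(0+)z^{-1/2}\sin(a\sqrt z)+u_-(0)\cos(a\sqrt z)$. Hence the identity in \eqref{eq-tail} becomes
\begin{equation}
\label{eq-refl}
b\,\eta\int_x^\infty|G^z|^2\;=\;\frac{J(x)}{J(0)}\;\frac{1-|r_+|^2}{|1-r_+r_-|^2}\left(\frac{\sin^2(\pi la)}{4E_l}\,|1+r_-|^2+\Oo(p)\right)\;\leq\;C\,Y\,\frac{J(x)}{J(0)}\;.
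\end{equation}
The ratio $J(jL)/J(0)$ is at most $1$ and at most $Y\|\Phi_j\|^2/\|\Phi_0\|^2$, so it is at most the fourth root of the latter. By the Cauchy-Schwarz inequality,
$$
\EE\Big(Y\,\frac{J(jL)}{J(0)}\Big)\;\leq\;\big(\EE\,Y^{\frac52}\big)^{\frac12}\Big(\EE\,\frac{\|\Phi_j\|}{\|\Phi_0\|}\Big)^{\frac12}\;\leq\;C\beta^{-\frac54}\,e^{-\gamma jL/8}\;.
$$
As $J$ is decreasing and $\beta\leq\beta_0$, this proves \eqref{eq-Gbound}.

\subsection{The diffusion limit}

We prove \eqref{eq-Glimit}. Fix $\beta$. Any sequence $\eps\to0$ has a subsequence along which $\nu$ converges, to a limit again called $\nu$, and the law of $r_+$ converges to some $\rho$. By Lemma~\ref{lem-Y}, $\rho$ is carried by the open unit disc. It suffices to establish \eqref{eq-Glimit} along such subsequences.

We use the following diffusion approximation \cite[Theorem~11.2.3]{SV}. Consider Markov chains in $\RM^d$ with time step $h\to0$ and a fixed starting point. Suppose that the first and second moments of an increment, divided by $h$, converge locally uniformly to the drift and diffusion matrix of an It\^o equation with Lipschitz coefficients, and that the fourth moments are locally uniformly $o(h)$. Then the chains converge in law to its solution. By Lemma~\ref{lem-block} this applies to products of independent copies of $\Bb$. Their limit is the fundamental solution of
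\begin{equation}
\label{eq-SDE}
d\Psi\;=\;\Big((\nu-\imath\beta)\Jj\,dx+\sqrt2\,\Jj\,dW^0+\sigma_1\,dW^1+\sigma_3\,dW^3\Big)\Psi\;,
\end{equation}
with independent real Brownian motions $W^i$.

Start \eqref{eq-SDE} at $\Psi_0=e_++r_0e_-$, where $r_0$ has law $\rho$ and is independent of the noise. Set $F=\Psi^*(-\imath\Jj)\Psi$ and $I=\|\Psi\|^2$. It\^o's formula gives
$$
dF\;=\;2\beta I\,dx\;,\qquad dI\;=\;(4I+2\beta F)\,dx+2\,(I^2-F^2)^{\frac12}\,dW
$$
with a Brownian motion $W$. Thus $Y_x=I_x/F_x$ solves \eqref{eq-Y}, and $F_0/F_x=\exp(-2\beta\int_0^xds\,Y_s)$. Define $r_x$ in the open disc by $\Psi_x\in\CM(e_++r_xe_-)$.

One has $\Phi_0=\Bb_1\cdots\Bb_n\Phi_n$. The direction of $\Phi_n$ is independent of this product and has the same law as that of $\Phi_0$. Letting $nh\to x$ and using the monotonicity of $J$ shows
\begin{equation}
\label{eq-joint}
\Big(r_+\,,\,\frac{J(x/\gamma)}{J(0)}\Big)\;\longrightarrow\;\Big(r_x\,,\,\frac{F_0}{F_x}\Big)\qquad\mbox{in law}\;.
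\end{equation}
In particular, $\rho$ is stationary for $r_x$.

\vspace{.2cm}

Next we identify $\rho$. Let $\Psi,\widetilde\Psi$ be two solutions with the same noise and with positive initial currents. By It\^o's formula $\det(\Psi,\widetilde\Psi)$ is constant, so
$$
\frac{|r_x-\widetilde r_x|^2}{(1-|r_x|^2)(1-|\widetilde r_x|^2)}\;=\;\frac{|\det(\Psi_x,\widetilde\Psi_x)|^2}{F_x\widetilde F_x}
$$
decays at least like $e^{-4\beta x}$. Hence the stationary law on the open disc is unique. The map $\Psi\mapsto e^{\varphi\Jj}\Psi$ multiplies $r_x$ by $e^{-2\imath\varphi}$, preserves $F$, and changes \eqref{eq-SDE} only by a rotation of $(W^1,W^3)$. Therefore $\rho$ is rotation invariant, and the limit law in \eqref{eq-joint} is invariant under rotations of its first entry.

The generator of \eqref{eq-Y} maps $f$ to $2(k'-\beta k)$, where $k=(y^2-1)f'$. Stationarity thus gives $\EE(k'(Y_0)-\beta k(Y_0))=0$ for all $k\in C_c^\infty([1,\infty))$ with $k(1)=0$. Functions supported in $(1,\infty)$ show that $Y_0$ has a density proportional to $e^{-\beta y}$ there. A function with $k'(1)\neq0$ then excludes an atom at $1$. So $Y_0$ has the density $\beta e^{-\beta(y-1)}$.

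\vspace{.2cm}

The coefficient $r_-$ depends only on the $v_n$ with $n\leq0$, so it is independent of the left side of \eqref{eq-joint}. In the rescaled coordinates, free propagation across $(0,1)$ is $\pm\one+\Oo(p)$, and reversing the sign of $u'$ exchanges $e_+$ and $e_-$ up to a common sign. Hence $r_-$ differs by $\Oo(p)$ from the coefficient $r_+$ of the reflected operator, and its law also tends to $\rho$.

By Lemma~\ref{lem-Y}, the variables \eqref{eq-refl} are uniformly integrable. We may therefore pass to the limit in their expectation. Let $r'$ have law $\rho$, independently of $\Psi$, and set $Y'=(1+|r'|^2)/(1-|r'|^2)$. Averaging first over the phase of $r_x$ and then over that of $r'$ turns
$$
\frac{(1-|r_x|^2)\,|1+r'|^2}{|1-r_xr'|^2}\qquad\mbox{into}\qquad
\frac{(1-|r_x|^2)(1+|r'|^2)}{1-|r_xr'|^2}\;=\;\frac{2\,Y'}{Y'+Y_x}\;.
$$
The expectation of \eqref{eq-refl} at the point $x/\gamma$ thus tends to $(4E_l)^{-1}\sin^2(\pi la)P_\beta(x)$. The left tail has the same limit, and $(2E_lb)^{-1}=D_+\eps^{-1/2}$. This completes the proof of Theorem~\ref{theo-Green}.

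\subsection{The hyperbolic regime}

\begin{proposi}
\label{prop-hyp}
Fix $A>1$, $c_0\in(0,1)$ and $q\geq0$. For $\eps^A\leq\eta\leq\eps$,
$$
\int_{c_0\eps}^{\eps}ds\;\Rr_q\big(E_l+{\rm sgn}(\bar v)s+\imath\eta\big)\;\leq\;C\,\eps^{\frac12-\frac{3q}4}\;.
$$
\end{proposi}

\pf At the real energy $E=E_l+{\rm sgn}(\bar v)s$, formula \eqref{eq-S} holds with $p=D_+s^{1/2}$ and with $-p$ in place of $p-2\imath\beta\gamma$. Now $\bar S^L=e^{-2\pi\sigma_1}+\Oo(p)$, and \eqref{eq-mart} gives $\sigma_3\Bb\sigma_3=e^{2\pi\sigma_1}+\Oo(p^{1/2})$ in every $L^k$. So all entries of $\sigma_3\Bb\sigma_3$ exceed $1$, except with a probability which is $\Oo(\eps^k)$ for every $k$. A product of $j$ such matrices has norm at least $2^j$. With $j=\lfloor\eps^{-3/4}/L\rfloor$ one obtains
$$
\EE\,\|\Tt^E(jL,0)\|^{-1}\;\leq\;b^{-1}2^{-j}+C_k\,j\,\eps^k\;.
$$
By Lemma~\ref{lem-real}, $Q^z(x)$ is therefore smaller than any power of $\eps$ for $x\geq\eps^{-3/4}$. For $x\geq\eps^{-3}$, Lemmas~\ref{lem-real} and \ref{lem-gap} give $Q^z(x)\leq C\eta^{-4}e^{-c\eps^2x}$. Thus $\Rr_q(z)\leq C\eps^{-3q/4}Q^z(0)+C$ by \eqref{eq-R}, and \eqref{eq-mass} finishes the proof.
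\epf

\section{Transport asymptotics}

This section proves Theorem~\ref{theo-main}. For $f\in C_c^\infty(\RM)$, the vector $f(H)\delta_a$ is defined as $(H-\imath)f(H)G^\imath$. Set
$$
m_q[f](t)\;=\;\|e^{-\imath tH}f(H)\delta_a\|_q^2\;,\qquad
M_q[f](T)\;=\;\frac2T\int_0^\infty dt\;e^{-\frac{2t}T}\,m_q[f](t)\;.
$$
The square root of $m_q[f]$ is a seminorm in $f$, and $m_0[f]$ is constant in time. By H\"older's inequality,
\begin{equation}
\label{eq-Holder}
m_q[f]\;\leq\;m_0[f]^{1-q/q'}\;m_{q'}[f]^{q/q'}\;,\qquad0\leq q\leq q'\;.
\end{equation}

\subsection{Smooth energy cutoffs}

Fix an even $\phi\in C_c^\infty((-1,1))$ which equals $1$ on $[-\frac12,\frac12]$ and is non-increasing on $[0,\infty)$. Suppose $|f^{(k)}|\leq C_k\kappa^{-k}$ for all $k$, with some $\kappa\leq1$. For $\zeta=E+\imath y$ put
$$
\widetilde f(\zeta)\;=\;\phi(y/\kappa)\,\sum_{k\leq N}f^{(k)}(E)\,\frac{(\imath y)^k}{k!}\;.
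$$
The Helffer-Sj\"ostrand formula \cite[Section~2.2]{Dav} states
\begin{equation}
\label{eq-HS}
f(H)\delta_a\;=\;\frac1\pi\int d^2\zeta\;\bar\partial\widetilde f(\zeta)\,G^\zeta\;,\qquad
|\bar\partial\widetilde f(\zeta)|\;\leq\;C\kappa^{-1}\,(|y|/\kappa)^N\;.
\end{equation}
Here $G^{\bar\zeta}=\overline{G^\zeta}$, and $N$ is always taken large enough to absorb negative powers of $|y|$.

Call $f$ an {\it $\eps$-bump} if it is supported in some $[E_l-\eps,E_l+\eps]$ and $|f^{(k)}|\leq C_k\eps^{-k}$ for all $k$. Constants may depend on the $C_k$. The function $f_1(\lambda)=\eps^{-1}(\lambda-E_l)f(\lambda)$ is then also an $\eps$-bump. Applying \eqref{eq-HS} to $e^{-\imath t\lambda}f(\lambda)$ with $\kappa^{-1}=t+\eps^{-1}$ and using \eqref{eq-crude} gives the deterministic bound
\begin{equation}
\label{eq-apriori}
\int\jx^q\,|e^{-\imath tH}f(H)\delta_a|^2\;\leq\;C\,(t+\eps^{-1})^{q+2}\;.
\end{equation}

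\begin{lemma}
\label{lem-cut}
Let $f$ be an $\eps$-bump and $q\geq0$. Then $m_q[f](0)\leq C\eps^{(1-q)/2}$. For $\eta=T^{-1}\leq\eps/2$,
$$
M_q[f](T)^{\frac12}\;=\;\Big(\int dE\;|\widetilde f(E+\imath\eta)|^2\,\Rr_q(E+\imath\eta)\Big)^{\frac12}+\Oo\big(\eta^{\frac12}\eps^{-\frac{1+q}4}\big)\;,
$$
where $\widetilde f(E+\imath\eta)=f(E)+\Oo(\eta/\eps)$ vanishes for $E\notin{\rm supp}(f)$.
\end{lemma}

\pf Take $\kappa=\eps$. On the support of $\widetilde f$, \eqref{eq-CT} gives $\|G^\zeta\|_q^2\leq C\eps^{(1+q)/2}|y|^{-q-2}$. Hence
$$
|\bar\partial\widetilde f(\zeta)|\;\|G^\zeta\|_q\;\leq\;C\,\eps^{-\frac{7+q}4}\;.
$$
The support lies in a square of side $2\eps$, so the first claim follows. By Plancherel's theorem, $M_q[f](T)=\frac\eta\pi\int dE\,\|(H-z)^{-1}f(H)\delta_a\|_q^2$. The resolvent identity and the Cauchy-Pompeiu formula turn \eqref{eq-HS} into
$$
(H-z)^{-1}f(H)\delta_a\;=\;\widetilde f(z)\,G^z-\frac1\pi\int d^2\zeta\;\frac{\bar\partial\widetilde f(\zeta)}{z-\zeta}\,G^\zeta\;.
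$$
Since $\int dE\,|z-\zeta|^{-2}=\pi|\eta-y|^{-1}$, Minkowski's inequality bounds the last term, in the norm $(\int dE\,\|\cdot\|_q^2)^{1/2}$, by $C\eps^{-(7+q)/4}\eps^{3/2}$.
\epf

\subsection{Bounds at fixed time}

\begin{proposi}
\label{prop-vel}
Fix $A>0$. Let $f$ be an $\eps$-bump and $0\leq t\leq\eps^{-A}$. Then
\begin{align}
\big|\partial_t\,m_q[f](t)\big|&\;\leq\;C\eps^{\frac12}\big(m_{q-1}[f](t)+m_{q-1}[f_1](t)+\eps^{1-\frac q2}\big)\;,&&q\geq1\;,
\label{eq-vel}\\
m_q[f](t)&\;\leq\;C\eps^{\frac12}\big(\eps^{-\frac12}+\eps^{\frac12}t\big)^q\;,&&q\geq0\;.
\label{eq-ball}
\end{align}
\end{proposi}

\pf Let $\psi$ and $\psi_1$ be the evolved states for $f$ and $f_1$, so that $(H-E_l)\psi=\eps\psi_1$. The continuity equation gives $\partial_tm_q[f]=2\,\EE\int(\jx^q)'J_\psi$. Differentiation and integration by parts are justified by \eqref{eq-apriori} and \eqref{eq-local}. Divide $\RM$ into blocks of length $L=\lceil\eps^{-1/2}\rceil$. On a good block, Lemma~\ref{lem-good} shows
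$$
\int_\Lambda\jx^{q-1}|J_\psi|\;\leq\;\frac CL\int_\Lambda\big(\jx^{q-1}+L^{q-1}\big)\big(|\psi|^2+|\psi_1|^2\big)\;.
$$
As $m_0[f]+m_0[f_1]\leq C\eps^{1/2}$ by Lemma~\ref{lem-cut}, the good blocks contribute at most the right side of \eqref{eq-vel}. By \eqref{eq-apriori} and \eqref{eq-local}, one always has $|J_\psi(x)|\leq C\jx^{-q-1}(t+\eps^{-1})^{q+3}$. The bad blocks thus contribute at most $C(t+\eps^{-1})^{q+3}e^{-cL}$ in expectation, which is smaller than any power of $\eps$. This proves \eqref{eq-vel}.

For integer $q$, \eqref{eq-ball} follows by induction, simultaneously for all bumps, from \eqref{eq-vel} and the bound on $m_q[f](0)$. For other $q$ use \eqref{eq-Holder}.
\epf

\begin{proposi}
\label{prop-shell}
Fix $A>\frac32$ and $q,\alpha>0$. Let $f$ be an $\eps$-bump vanishing on $(E_l-\frac\eps4,E_l+\frac\eps4)$. For $\eps^{-3/2}\leq t\leq\eps^{-A}$ and $\tau=t\eps^{3/2}$,
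$$
m_q[f](t)\;\leq\;C\,\eps^{\frac12-q}\,\tau^\alpha\;.
$$
\end{proposi}

\pf Apply Lemma~\ref{lem-cut} with $T=t$. On the elliptic part of ${\rm supp}(f)$ one has $\beta\asymp\tau^{-1}$, so \eqref{eq-Gbound} applies. On the hyperbolic part use Proposition~\ref{prop-hyp}. This gives $M_k[f](t)\leq C\eps^{1/2-k}\tau^2$ for every $k\geq0$, and the same bound for $f_1$. For $k\geq1$, \eqref{eq-vel} now yields
\begin{align*}
m_k[f](t)&\;\leq\;\frac1t\int_0^tds\;m_k[f](s)+\int_0^tds\;\big|\partial_sm_k[f](s)\big|\\
&\;\leq\;CM_k[f](t)+Ct\eps^{\frac12}\big(M_{k-1}[f](t)+M_{k-1}[f_1](t)+\eps^{1-\frac k2}\big)\;\leq\;C\eps^{\frac12-k}\tau^3\;.
\end{align*}
The power of $\tau$ does not depend on $k$. Hence \eqref{eq-Holder} gives $m_q[f](t)\leq C\eps^{1/2-q}\tau^{3q/k}$, and it remains to take $k$ large.
\epf

Let $\phi_\eps(\lambda)=\sum_l\phi((\lambda-E_l)/\eps)$. The next result confines the problem to energies at distance of order $t^{-2/3}$ from the $E_l$.

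\begin{coro}
\label{coro-tails}
Let $q>\frac12$ and $\eps=s\,t^{-2/3}$ with $s$ fixed. With $C$ independent of $s$,
\begin{align}
\limsup_{t\to\infty}\;t^{-\theta}\,m_q[\chi\phi_\eps](t)&\;\leq\;C\,s^{\frac{1+q}2}\;,&&s>0\;,
\label{eq-inner}\\
\limsup_{t\to\infty}\;t^{-\theta}\,m_q[\chi(1-\phi_\eps)](t)&\;\leq\;C\,s^{-\frac{3\theta}4}\;,&&s\geq1\;.
\label{eq-outer}
\end{align}
Moreover, $m_q[\chi](t)=\Oo(t^\theta)$, and the left side of \eqref{eq-inner} is bounded uniformly in $s>0$.
\end{coro}

\pf The function $\chi\phi_\eps$ is a finite sum of $\eps$-bumps, so \eqref{eq-inner} follows from \eqref{eq-ball}. For \eqref{eq-outer}, choose $\delta>0$ with $3\delta q<\theta$. Set $\eps_j=2^j\eps$ and choose $n$ with $t^{-\delta}\leq\eps_n<2t^{-\delta}$. Then
$$
\chi(1-\phi_\eps)\;=\;\sum_{j=1}^n\chi(\phi_{\eps_j}-\phi_{\eps_{j-1}})\;+\;f\;,\qquad f=\chi(1-\phi_{\eps_n})\;.
$$
Apply Proposition~\ref{prop-shell} with $\alpha=\theta/2$ and $A=2/\delta$. The moment of the $j$th term is then at most $Ct^\theta(2^js)^{-3\theta/4}$, and the square roots of these bounds form a geometric series.

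On ${\rm supp}(f)$ one has $|g|\geq ct^{-\delta}$. For $\zeta=E+\imath y$ with such $E$, Lemmas~\ref{lem-real} and \ref{lem-gap} give $\|\one_{|x|>t^{3\delta}}G^\zeta\|_q^2\leq C_k|y|^{-5}t^{-k}$ for every $k$. Apply \eqref{eq-HS} to $e^{-\imath t\lambda}f(\lambda)$ with $\kappa=1/t$. It follows that the region $|x|>t^{3\delta}$ contributes $\Oo(1)$ to $m_q[f](t)$. The remaining region contributes at most $Ct^{3\delta q}m_0[f]=o(t^\theta)$. This proves \eqref{eq-outer}.

Taking $s=1$ in both estimates gives $m_q[\chi](t)=\Oo(t^\theta)$. The last claim follows from \eqref{eq-inner} for $s\leq1$, and from \eqref{eq-outer} and the triangle inequality for $s\geq1$.
\epf

\subsection{Convergence in the critical window}

For fixed $R>1$ let $u_R(s)=\phi(s/R)-\phi(Rs)$. This function has compact support in $\RM\setminus\{0\}$, and it increases to $1$ there as $R\to\infty$. Set
$$
f_{T,l}(\lambda)\;=\;\chi(\lambda)\,u_R\big(T^{\frac23}(\lambda-E_l)\big)\;,\qquad f_T\;=\;\sum_lf_{T,l}\;.
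$$

\begin{proposi}
\label{prop-window}
For $q>\frac12$ and $r>0$, the limit $\Ff^R(r)=\lim_{T\to\infty}T^{-\theta}m_q[f_T](rT)$ exists, and
\begin{equation}
\label{eq-Laplace}
2\int_0^\infty\!dr\,e^{-2r}\Ff^R(r)=\sum_l|\chi(E_l)|^2\sin^2(\pi la)\,\frac{D_{+,l}}{\pi D_{-,l}^q}\int_0^\infty\!ds\;\frac{u_R(s)^2}{s^{q+1/2}}\;\mu_q\Big(\frac{D_{+,l}}{2D_{-,l}\,s^{3/2}}\Big)\,.
\end{equation}
\end{proposi}

\pf First fix $l$ and set $\Ff_T(r)=T^{-\theta}m_q[f_{T,l}](rT)$. The function $f_{T,l}$ is an $\eps$-bump with $\eps=RT^{-2/3}$. By \eqref{eq-ball} for $r\leq T$ and \eqref{eq-apriori} for $r>T$, the $\Ff_T$ are bounded by one polynomial in $r$.

For $\lambda>0$, the integral $\frac2\lambda\int_0^\infty dr\,e^{-2r/\lambda}\Ff_T(r)$ equals $T^{-\theta}M_q[f_{T,l}](\lambda T)$, which we evaluate by Lemma~\ref{lem-cut}. The squared error term is $\Oo(T^{(q-2)/3})$. The hyperbolic side contributes $\Oo(T^{q/2-1/3})$ by Proposition~\ref{prop-hyp}. Both are $o(T^\theta)$. On the elliptic side write $|E-E_l|=sT^{-2/3}$. The corresponding value $\beta=D_+/(2D_-\lambda s^{3/2})$ does not depend on $T$. Theorem~\ref{theo-Green}, \eqref{eq-R} and dominated convergence give
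\begin{equation}
\label{eq-Laplace2}
\frac2\lambda\int_0^\infty\!dr\,e^{-\frac{2r}\lambda}\Ff_T(r)\;\longrightarrow\;
|\chi(E_l)|^2\sin^2(\pi la)\,\frac{D_+}{\pi D_-^q}\int_0^\infty\!ds\;\frac{u_R(s)^2}{s^{q+1/2}}\;\mu_q\Big(\frac{D_+}{2D_-\lambda s^{3/2}}\Big)\,.
\end{equation}

Let $q\geq1$. Then \eqref{eq-vel} and \eqref{eq-ball} imply $|\Ff_T'(r)|\leq C(1+r)^{q-1}$ for $r\leq T$. By the Arzel\`a-Ascoli theorem, every sequence $T\to\infty$ has a subsequence along which $\Ff_T$ converges locally uniformly. By \eqref{eq-Laplace2} all limit functions have the same Laplace transform. Hence $\Ff_T(r)$ converges.

For fixed $r$, one has
$$
\Ff_T(r)\;=\;T^{\frac13}\;\EE\int\big(T^{-\frac23}\jx\big)^q\,\big|e^{-\imath rTH}f_{T,l}(H)\delta_a\big|^2\;.
$$
This is analytic in $q$ on the half-plane ${\rm Re}(q)>0$. By \eqref{eq-ball} it is locally bounded there, uniformly in $T$. Vitali's theorem therefore extends the convergence to all $q>0$.

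It remains to show that different critical energies do not interfere. Let $\psi$ and $\varphi$ be the states at time $rT$ belonging to $l\neq l'$, and let $\varrho=\jx^q$. Green's formula gives
$$
(E_{l'}-E_l)\langle\psi,\varrho\,\varphi\rangle\;=\;\langle(H-E_l)\psi,\varrho\,\varphi\rangle-\langle\psi,\varrho\,(H-E_{l'})\varphi\rangle-\int\varrho'\,\big(\overline{\psi'}\varphi-\overline\psi\varphi'\big)\;.
$$
By \eqref{eq-ball} and the Cauchy-Schwarz inequality, the first two terms on the right have expectation $\Oo(T^{\theta-2/3})$. Using also \eqref{eq-local}, the third has expectation $\Oo(T^{(2q'-1)/3})$ with $q'=\max\{q-1,0\}$. Thus the cross terms are $o(T^\theta)$. Summing \eqref{eq-Laplace2} over $l$ at $\lambda=1$ and using dominated convergence proves \eqref{eq-Laplace}.
\epf

\subsection{Conclusion of the proof of Theorem~\ref{theo-main}}

Let $q>\frac12$, fix $r>0$ and put $t=rT$. The difference $\chi-f_T$ is the sum of the function in \eqref{eq-inner} with $s=r^{2/3}/R$ and the function in \eqref{eq-outer} with $s=r^{2/3}R$. By Corollary~\ref{coro-tails} and Proposition~\ref{prop-window},
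$$
\lim_{R\to\infty}\;\limsup_{t\to\infty}\;\Big|\big(t^{-\theta}m_q[\chi](t)\big)^{\frac12}-\big(r^{-\theta}\Ff^R(r)\big)^{\frac12}\Big|\;=\;0\;.
$$
Hence $t^{-\theta}m_q[\chi](t)$ has a finite limit $\ell$, and $\Ff^R(r)\to\ell\,r^\theta$ as $R\to\infty$. Since $f_T$ is a difference of two functions of the form $\chi\phi_\eps$, the last claim of Corollary~\ref{coro-tails} gives $\Ff^R(r)\leq Cr^\theta$, uniformly in $R$ and $r$.

Now let $R\to\infty$ in \eqref{eq-Laplace}, with dominated convergence on the left and monotone convergence on the right. The substitution $\beta=D_{+,l}/(2D_{-,l}s^{3/2})$ leads to
$$
\frac{\Gamma(1+\theta)}{2^\theta}\;\ell\;=\;\frac{2^{1+\theta}}{3\pi}\,\sum_l|\chi(E_l)|^2\sin^2(\pi la)\,D_{+,l}^{1-\theta}D_{-,l}^{\theta-q}\int_0^\infty d\beta\;\beta^{\theta-1}\mu_q(\beta)\;.
$$
Choosing $\chi(E_1)\neq0$ shows that the integral is finite. It is positive because $P_\beta>0$. So $\ell$ equals the right side of \eqref{eq-main}.

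Finally, $|x|^q\leq\jx^q\leq(1+\delta)|x|^q+C_\delta$ for every $\delta>0$, and $m_0[\chi]$ is finite. Therefore $t^{-\theta}m_q(t)\to\ell$ as well. For $q\leq\frac12$ use $m_q(t)\leq m_{q'}[\chi](t)$ with $q'>\frac12$ close to $\frac12$. This proves Theorem~\ref{theo-main}.

\end{document}
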